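\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\title[Semiclassical states by direct minimization]
{Semiclassical states for coupled Schr\"odinger systems by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Montefusco, Pellacci
and Squassina on spike solutions of weakly coupled cubic Schr\"odinger systems
in a potential well. The solutions are local minimizers of a Sobolev quotient,
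and their concentration follows from one elementary inequality. Neither
penalization nor minimax theory is used. We also show that one clause of the
original statement is false without a hypothesis which its proof uses tacitly.
\end{abstract}
\maketitle

\section{Introduction}

Since the papers of Floer and Weinstein \cite{fw} and Rabinowitz \cite{rab},
much attention has been paid to solutions of $-\eps^2\Delta u+V(x)u=u^3$ which
concentrate at a point as $\eps\to0$. Del Pino and Felmer \cite{dpf} proved that
every potential well carries such a family, however degenerate its bottom and
whatever the behavior of $V\geq\alpha>0$ elsewhere. When two modes interact, as
the two polarizations of a pulse do in a birefringent fiber, the equation is
replaced by the system
\begin{equation}\label{Se}\tag{$S_\eps$}
\begin{cases}
-\eps^2\Delta u+V(x)u=u^3+bv^2u & \text{in $\R^3$},\\
-\eps^2\Delta v+W(x)v=v^3+bu^2v & \text{in $\R^3$},
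\end{cases}
\end{equation}
where $b>0$. For constant potentials, the size of $b$ decides whether ground
states have one or two nonzero components \cite{ac,mmp,sir}. Montefusco,
Pellacci and Squassina \cite{mps} extended the result of \cite{dpf} to
\eqref{Se}, and showed that the same alternative governs the spikes. Related
results are in \cite{cz,gloss,it,lw}.

The proof in \cite{mps} follows the penalization scheme of \cite{dpf}. The
nonlinearity is truncated outside the well, the Palais--Smale condition is
verified, and the Mountain Pass theorem is applied. A blow-up analysis on the
boundary of the well and a comparison argument then remove the truncation, and
a further energy estimate excludes a second peak. The facts needed on the limit
system are taken from \cite{bs,mmp}. The other approaches to arbitrary wells
that we know of, such as that of Byeon and Jeanjean \cite{bj} for general
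nonlinearities, also combine a penalization with a minimax or deformation
argument.

Here we leave the equation as it is. We minimize its Sobolev quotient among the
pairs which have at most a fixed small fraction of their quartic mass outside
the well. The main tool is Lemma \ref{loc}, a consequence of the
Cauchy--Schwarz inequality. It shows that a pair with almost minimal quotient
has almost all its mass in a single ball, which lies near the bottom of the
well. This one fact proves that the constraint is inactive, locates the spike,
excludes a second one and gives compactness. We also prove what we need on the
limit system, so that only textbook results are assumed: the Sobolev and Rellich
theorems, maximum principles, and interior elliptic estimates \cite{gt}. The
method depends on the homogeneity of the nonlinearity.

The ingredients have precedents. Local minimization under a constraint on the
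distribution of the mass was used, for symmetric multi-bump solutions, by
Z.-Q.~Wang \cite{wang}. Lemma \ref{loc} is a version of Lions' vanishing lemma
\cite[Lemma I.1]{lions} which keeps the sharp local constant. It rests on the
IMS localization formula averaged over translations, and similar computations
appear in \cite[Lemma 2.1]{bvv} and \cite{dn}. Lemma \ref{exist} is the argument
of Brezis and Lieb \cite{bl}. The symmetry of ground states is known \cite{bs},
and our proof of it is the polarization argument of \cite{bww,mvs}. The
thresholds for $b$ come from \cite{mmp}, and comparisons of the kind used to
derive them can be found in \cite{ac,mmp,sir}.

Section \ref{setting} contains the notation and the two statements, which
correspond to Theorems 2.1 and 2.3 of \cite{mps}. They are proved, in reverse
order, in Sections \ref{proofG} and \ref{proofVW}. The necessary conditions for
concentration obtained in \cite{mps} are not discussed.

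\section{Variational setting and main results}\label{setting}

Throughout, $b>0$ and $V,W$ are locally H\"older continuous on $\R^3$, with
\begin{equation}\label{pos}
V\geq\alpha,\qquad W\geq\alpha\qquad\text{for some $\alpha>0$}.
\end{equation}
We write $H^1=H^1(\R^3)$ and $\|\cdot\|_p$ for the norm of $L^p(\R^3)$. For a pair
$w=(u,v)$ and a set $A\subset\R^3$ we put
\[
P(w)=u^4+2bu^2v^2+v^4,\qquad N(w;A)=\int_AP(w),\qquad N(w)=N(w;\R^3).
\]
Solutions of \eqref{Se} are sought in the space $\HH$ of the pairs in
$H^1\times H^1$ with $\int(Vu^2+Wv^2)<\infty$. They are the critical points of
\[
J_\eps(w)=\frac12\int\big(\eps^2|\nabla w|^2+Vu^2+Wv^2\big)-\frac14N(w).
\]
For $\lambda=(\lambda_1,\lambda_2)\in(0,\infty)^2$ and $s=\sqrt{\lambda_2/\lambda_1}$, set
\[
b_0(\lambda)=\max\{s^{1/2},s^{-1/2}\},\qquad b_1(\lambda)=\max\{h(s),h(1/s)\},
\]
where
\[
h(s)=\min\Big\{\frac s{32}\Big(7+\frac1{s^2}\Big)^2-1,\ \frac{s^2+3}4\Big\}.
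\]

\begin{theorem}\label{main}
Assume \eqref{pos}, and let $B=B(z,r)$ be a ball such that
\begin{equation}\label{wells}
V_0=\min_{\overline B}V<\min_{\partial B}V,\qquad
W_0=\min_{\overline B}W<\min_{\partial B}W.
\end{equation}
Label the components so that $V_0\leq W_0$, and let $b_i=b_i(V_0,W_0)$. Then there
are $\eps_0,\sigma,\mu_1,\mu_2>0$ and, for $0<\eps<\eps_0$, a solution
$(u_\eps,v_\eps)\in\HH$ of \eqref{Se} with $u_\eps,v_\eps\geq0$ and the following
properties.

\smallskip\noindent
{\rm (i)} The function $u_\eps+v_\eps$ has exactly one global maximum point
$x_\eps$. It belongs to $B$, $V(x_\eps)\to V_0$ as $\eps\to0$, and
\begin{equation}\label{decay}
u_\eps(x)+v_\eps(x)\leq\mu_1e^{-\mu_2|x-x_\eps|/\eps}\qquad\text{for all $x\in\R^3$}.
\end{equation}

\noindent
{\rm (ii)} We have $u_\eps(x_\eps)\geq\sigma$. If $b<b_0$, then $v_\eps(x_\eps)\to0$.
If $b>b_1$ and
\begin{equation}\label{C}\tag{C}
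V(q)=V_0\ \text{ and }\ W(q)=W_0\quad\text{for some $q\in B$},
\end{equation}
then $v_\eps(x_\eps)\geq\sigma$ and $W(x_\eps)\to W_0$.
\end{theorem}

\begin{remarks}
(1) Condition \eqref{C} is not listed in \cite[Theorem 2.1]{mps}, but the proof
given there uses it, both when comparing the energy levels at $z$ and on
$\partial B$ and when identifying the limit system. Without it the assertion for
$b>b_1$ is false, by Proposition \ref{counter}. All the other assertions of that
theorem are proved here under \eqref{pos} and \eqref{wells} alone.

(2) If \eqref{C} holds or $b\leq b_0$, the solutions have asymptotically the least
energy available in the well. Precisely,
$\eps^{-3}J_\eps(u_\eps,v_\eps)\to\min_{\overline B}\Sigma$, with $\Sigma$ defined below.
\end{remarks}

Freezing the potentials at the values $\lambda=(\lambda_1,\lambda_2)$ leads to the system
\begin{equation}\label{frozen}
-\Delta\vfi+\lambda_1\vfi=\vfi^3+b\psi^2\vfi,\qquad
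-\Delta\psi+\lambda_2\psi=\psi^3+b\vfi^2\psi,
\end{equation}
and to the quantities
\[
E_\lambda(w)=\int\big(|\nabla w|^2+\lambda_1u^2+\lambda_2v^2\big),\qquad
S(\lambda)=\inf_{0\neq w\in H^1\times H^1}\frac{E_\lambda(w)}{N(w)^{1/2}}>0.
\]
The function $S$ is nondecreasing in each variable, and the dilation
$w\mapsto w(\sqrt t\,\cdot)$ gives
\begin{equation}\label{scal}
S(t\lambda)=t^{1/4}S(\lambda)\qquad\text{for $t>0$}.
\end{equation}
These two facts imply that $S$ is continuous. A \emph{ground state} for $\lambda$
is a pair with $E_\lambda(w)=N(w)=S(\lambda)^2$. It minimizes the quotient and solves
\eqref{frozen}. The \emph{ground energy function} is
\[
\Sigma(\xi)=\tfrac14S(\lambda(\xi))^2,\qquad\text{where }\lambda(\xi)=(V(\xi),W(\xi)).
\]
This is the function of \cite{mps}: on the Nehari manifold $\{E_\lambda=N>0\}$, the
energy $\frac12E_\lambda-\frac14N$ equals $\frac14E_\lambda^2/N$.

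\begin{theorem}\label{general}
Assume \eqref{pos}, and let $\Lambda\subset\R^3$ be a bounded open set such that
\begin{equation}\label{wellS}
\Sigma_0=\min_{\overline\Lambda}\Sigma<\min_{\partial\Lambda}\Sigma.
\end{equation}
Then for all small $\eps>0$ there is a nontrivial solution $(u_\eps,v_\eps)\in\HH$
of \eqref{Se} with $u_\eps,v_\eps\geq0$ and the following properties.

\smallskip\noindent
{\rm (i)} The function $u_\eps+v_\eps$ has exactly one global maximum point
$x_\eps$. It belongs to $\Lambda$, and \eqref{decay} holds with $\mu_1,\mu_2>0$
independent of $\eps$. Both $\Sigma(x_\eps)$ and $\eps^{-3}J_\eps(u_\eps,v_\eps)$ tend
to $\Sigma_0$.

\smallskip\noindent
{\rm (ii)} Every sequence $\eps\to0$ has a subsequence along which
$x_\eps\to p\in\Lambda$ and $(u_\eps,v_\eps)(x_\eps+\eps\,\cdot)$ converges in
$C^2_{\rm loc}$ to a ground state $(\vfi,\psi)$ for $\lambda(p)$. Each of $\vfi,\psi$
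is either identically zero or positive at the origin. Exactly one of them is
zero if $b<b_0(\lambda(p))$, and neither is zero if $b>b_1(\lambda(p))$.
\end{theorem}

\begin{remark}
In \cite[Theorem 2.3]{mps} the location of the spike and the thresholds are
also described through $V_0$ and $W_0$. Under \eqref{wellS} alone one has to use
$\Sigma$ and the values $\lambda(p)$ instead, since the potentials of Proposition
\ref{counter} satisfy \eqref{wellS} in large balls.
\end{remark}

\section{Proof of Theorem \ref{general}}\label{proofG}

We stretch the variables by the factor $1/\eps$. Let $\Lambda_\eps=\eps^{-1}\Lambda$ and
\[
Q_\eps(w)=\int\big(|\nabla w|^2+V(\eps x)u^2+W(\eps x)v^2\big),
\]
and let $\HH_\eps$ be the Hilbert space of the pairs in $H^1\times H^1$ with
$Q_\eps(w)<\infty$. Put
\[
s_0=\min_{\xi\in\overline\Lambda}S(\lambda(\xi))=2\sqrt{\Sigma_0},\qquad
\kappa=S(\alpha,\alpha),\qquad
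\delta=\Big(\frac{\kappa}{2s_0}\Big)^2\leq\frac14,
\]
so that $Q_\eps\geq\kappa N^{1/2}$ on $\HH_\eps$. We study the problem
\[
m_\eps=\inf_{\A_\eps}Q_\eps,\qquad
\A_\eps=\big\{w\in\HH_\eps:\ N(w)=1,\ N(w;\Lambda_\eps)\geq1-\delta\big\}.
\]

\begin{lemma}\label{exist}
We have $\limsup_{\eps\to0}m_\eps\leq s_0$. For small $\eps$, the infimum $m_\eps$ is
attained at a pair with nonnegative components.
\end{lemma}

\begin{proof}
Let $\xi\in\Lambda$ satisfy $S(\lambda(\xi))=s_0$, and let $w$ be smooth and compactly
supported, with $N(w)=1$. Then $w(\cdot-\xi/\eps)\in\A_\eps$ for small $\eps$, and
$Q_\eps(w(\cdot-\xi/\eps))\to E_{\lambda(\xi)}(w)$. The first claim follows by density.

Fix $\eps$ with $m_\eps<2s_0$, that is, $m_\eps\delta^{1/2}<\kappa$. Take a minimizing
sequence $w_n$ with nonnegative components, converging to $w$ weakly in
$\HH_\eps$, in $L^4_{\rm loc}$ and a.e. Since $\Lambda_\eps$ is bounded,
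$N(w;\Lambda_\eps)\geq1-\delta$. Hence $t=1-N(w)$ lies in $[0,\delta]$, and
$w/N(w)^{1/4}\in\A_\eps$. Moreover $N(w_n-w)\to t$. Indeed, a monomial of degree
$k\in\{1,2,3\}$ in $w_n-w$ tends weakly to $0$ in $L^{4/k}$, so the mixed terms in
the expansion of $N(w+(w_n-w))$ tend to $0$. Therefore
\[
m_\eps=Q_\eps(w)+\lim_nQ_\eps(w_n-w)\geq m_\eps(1-t)^{1/2}+\kappa t^{1/2}
\geq m_\eps+(\kappa-m_\eps\delta^{1/2})\,t^{1/2},
\]
where we used $(1-t)^{1/2}\geq1-t\geq1-\delta^{1/2}t^{1/2}$. Thus $t=0$, and $w$ is a
minimizer.
\end{proof}

We come to the key inequality. For $L>0$ and $y\in\R^3$, let
\[
\lambda_{\eps,L}(y)=\Big(\inf_{x\in B(y,L)}V(\eps x),\ \inf_{x\in B(y,L)}W(\eps x)\Big).
\]

\begin{lemma}\label{loc}
There is $C=C(\alpha)$ such that, with $c_L=1+CL^{-2}$, the following holds for all
$\eps,L>0$. For each $w\in\HH_\eps$ with $N(w)=1$ there is $y\in\R^3$ such that
\begin{equation}\label{key}
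S(\lambda_{\eps,L}(y))\leq c_L\,Q_\eps(w)\,N(w;B(y,L))^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(B(0,1))$ with $\|\chi\|_2=1$, and set
$\chi_y(x)=L^{-3/2}\chi((x-y)/L)$ and $C=2\|\nabla\chi\|_2^2/\alpha$. Let
\[
\theta=\sup_y\frac{N(w;B(y,L))^{1/2}}{S(\lambda_{\eps,L}(y))}\in(0,1/\kappa].
\]
By the Cauchy--Schwarz inequality and the definition of $S$,
\[
\int\chi_y^2P(w)\leq N(w;B(y,L))^{1/2}N(\chi_yw)^{1/2}
\leq\theta E_{\lambda_{\eps,L}(y)}(\chi_yw)\leq\theta Q_\eps(\chi_yw).
\]
Integrate in $y$. Since $\int\chi_y^2\,dy=1$ and $\int\chi_y\nabla\chi_y\,dy=0$, we get
\[
1\leq\theta\big(Q_\eps(w)+L^{-2}\|\nabla\chi\|_2^2\|w\|_2^2\big)<\theta c_LQ_\eps(w).
\]
The claim follows from the definition of $\theta$.
\end{proof}

\begin{proposition}\label{conc}
Let $\eps_n\to0$ and $w_n\in\A_{\eps_n}$, with $\limsup Q_{\eps_n}(w_n)\leq s_0$. Along
a subsequence, there are points $y_n$ such that $\eps_ny_n\to p\in\Lambda$ and
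$w_n(\cdot+y_n)\to w$ in $L^4(\R^3)$, where $N(w)=1$ and
\[
E_{\lambda(p)}(w)=S(\lambda(p))=\lim Q_{\eps_n}(w_n)=s_0.
\]
\end{proposition}

\begin{proof}
Fix $L_0$ with $c_{L_0}^2<2$. For $L\geq L_0$, let $B_n^L=B(y_n^L,L)$ be the ball that
Lemma \ref{loc} associates with $w_n$. The left side of \eqref{key} is at least
$\kappa$, and $c_LQ_{\eps_n}(w_n)<2s_0$ for large $n$. Hence $N(w_n;B_n^L)>\delta$, and so
$B_n^L$ meets $\Lambda_{\eps_n}$. By the continuity of $V$, $W$ and $S$, the left side
of \eqref{key} is then at least $s_0-o(1)$. Using \eqref{key} once more, we obtain
\[
\liminf_nN(w_n;B_n^L)\geq c_L^{-2}>\tfrac12.
\]
Set $y_n=y_n^{L_0}$. For large $n$, the balls $B_n^L$ and $B_n^{L_0}$ both carry more
than half of the mass, so they intersect. Thus
\begin{equation}\label{tight}
\liminf_nN(w_n;B(y_n,3L))\geq c_L^{-2}\qquad\text{for every $L\geq L_0$}.
\end{equation}
Along a subsequence, $\eps_ny_n\to p\in\overline\Lambda$, and $w_n(\cdot+y_n)\to w$
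weakly in $H^1\times H^1$ and in $L^4_{\rm loc}$. Since $c_L\to1$ as $L\to\infty$,
\eqref{tight} shows that the convergence holds in $L^4(\R^3)$, and $N(w)=1$. The
potentials $\lambda(\eps_n(\cdot+y_n))$ tend to $\lambda(p)$ locally uniformly, so
lower semicontinuity gives
\[
s_0\leq S(\lambda(p))\leq E_{\lambda(p)}(w)\leq\liminf_nQ_{\eps_n}(w_n)\leq s_0.
\]
Finally, $p\notin\partial\Lambda$ by \eqref{wellS}.
\end{proof}

It remains to describe the limit profiles. The next two lemmas concern only the
autonomous system \eqref{frozen}.

\begin{lemma}\label{sym}
Let $w=(\vfi,\psi)$ be a ground state for $\lambda$, with $\vfi,\psi\geq0$. Then
$\rho=\vfi+\psi$ has exactly one global maximum point, where $D^2\rho$ is negative
definite. Both $\vfi$ and $\psi$ are radial and nonincreasing about this point.
\end{lemma}

\begin{proof}
Ground states belong to $H^2\times H^2$, so they vanish at infinity and are
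smooth. We may assume that $0$ is a global maximum point of $\rho$. Let
$\ell=\max\{\lambda_1,\lambda_2\}$.

Let $H$ be an open half-space, and let a bar denote composition with the
reflection across $\partial H$. Define $w^H$, componentwise, as $\max\{w,\bar w\}$ in
$H$ and $\min\{w,\bar w\}$ outside $H$. Then $E_\lambda(w^H)=E_\lambda(w)$ and
\[
N(w^H)=N(w)+2b\int_H\big[(\vfi^2-\bar\vfi^2)(\bar\psi^2-\psi^2)\big]_+.
\]
By minimality the integral vanishes. So $\vfi-\bar\vfi$ and $\psi-\bar\psi$ never have
opposite signs, and $w^H$ is a ground state too. Subtract from the equations
for $w^H$ their reflections. The nonlinearities are nondecreasing in both
variables, hence
\[
d=|\vfi-\bar\vfi|+|\psi-\bar\psi|=|\rho-\bar\rho|
\]
is smooth in $\overline H$ and satisfies $-\Delta d+\ell d\geq0$ in $H$, with $d=0$ on
$\partial H$. By the strong maximum principle and Hopf's lemma, either $d\equiv0$,
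or $d>0$ in $H$ and $\partial_\nu\rho\neq0$ everywhere on $\partial H$.

If $0\in\partial H$, the first case occurs, because $\nabla\rho(0)=0$. Thus $w$ is
radial. If $0\in H$, the second case occurs, since otherwise $\rho$ would be
symmetric about two parallel planes, hence periodic. As $\rho(0)\geq\bar\rho(0)$, we
get $\rho>\bar\rho$ in $H$, and so $\vfi\geq\bar\vfi$ and $\psi\geq\bar\psi$ in $H$. Thus
$\rho$ is strictly decreasing in $|x|$, and $\vfi,\psi$ are nonincreasing.

Differentiating \eqref{frozen}, we now see that $g=-\partial_1\rho\geq0$ satisfies
$-\Delta g+\ell g\geq0$ in $\{x_1>0\}$. Hopf's lemma gives $\partial_{11}\rho(0)<0$, and
$D^2\rho(0)=\partial_{11}\rho(0)\,\mathrm{Id}$ by symmetry.
\end{proof}

Let $S_1$ be the best constant in $\|\nabla u\|_2^2+\|u\|_2^2\geq S_1\|u\|_4^2$. By
dilation,
\begin{equation}\label{scalar}
\|\nabla u\|_2^2+\tau\|u\|_2^2\geq S_1\tau^{1/4}\|u\|_4^2\qquad\text{for all $\tau>0$},
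\end{equation}
again with the best constant. Testing with pairs which have one zero component,
we find $S(\lambda)\leq S_1\min\{\lambda_1,\lambda_2\}^{1/4}$.

\begin{lemma}\label{thr}
We have $b_0(\lambda)\leq b_1(\lambda)$. Moreover:

\noindent
{\rm (a)} if $b\leq b_0(\lambda)$, then $S(\lambda)=S_1\min\{\lambda_1,\lambda_2\}^{1/4}$, and if
$b<b_0(\lambda)$, every ground state has a zero component;

\noindent
{\rm (b)} if $b>b_1(\lambda)$, no ground state has a zero component.
\end{lemma}

\begin{proof}
By scaling and symmetry we may take $\lambda=(1,s^2)$ with $s\geq1$. Then
$b_0=\sqrt s$ and $S(\lambda)\leq S_1$. Let $\tau=(1+s^2)/2\geq s$. The inequality between
the arithmetic and geometric means gives $(s^2+3)/4\geq\sqrt s$ and
\begin{equation}\label{amgm}
\frac s{32}\Big(7+\frac1{s^2}\Big)^2=2s\Big(\frac{3+\tau/s^2}4\Big)^2\geq2\sqrt\tau.
\end{equation}
Since $2\sqrt\tau-1\geq\sqrt s$, we obtain $b_1\geq h(s)\geq b_0$.

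(a) With $X=\|u\|_4^2$ and $Y=\|v\|_4^2$, we have
\[
E_\lambda(u,v)\geq S_1(X+\sqrt s\,Y),\qquad
N(u,v)\leq X^2+2bXY+Y^2\leq(X+\sqrt s\,Y)^2.
\]
The last inequality is strict if $b<\sqrt s$ and $XY>0$.

(b) Suppose that a ground state has a zero component. Then $S(\lambda)=S_1$, and the
other component $U$, normalized by $\|U\|_4=1$, attains $S_1$. For $u=U$, the two
sides of \eqref{scalar} touch when the parameter equals $1$. Their derivatives
agree there, so $\|U\|_2^2=S_1/4$. Testing $S(\lambda)$ with $(U,tU)$ and with
$(U,U)(\sqrt\tau\,\cdot)$ gives, respectively,
\[
(1+2bt^2+t^4)^{1/2}\leq1+\frac{s^2+3}4\,t^2,\qquad(2+2b)^{1/2}\leq2\tau^{1/4}.
\]
Letting $t\to0$ in the first inequality and using \eqref{amgm} in the second, we
find $b\leq h(s)\leq b_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For small $\eps$, let $w_\eps$ be any minimizer for $m_\eps$ with nonnegative
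components. By Lemma \ref{exist}, Proposition \ref{conc} applies to $w_{\eps_n}$
for every sequence $\eps_n\to0$. We use its notation and its subsequence.

\smallskip\noindent
\emph{Existence.} Since $p\in\Lambda$, every ball $B(y_n,R)$ lies in $\Lambda_{\eps_n}$ for
large $n$, so $N(w_{\eps_n};\Lambda_{\eps_n})\to1$. As the sequence is arbitrary,
$N(w_\eps;\Lambda_\eps)>1-\delta$ for small $\eps$, and $m_\eps\to s_0$. Thus $w_\eps$ is a
free local minimizer of $Q_\eps/N^{1/2}$ in $\HH_\eps$. Its Euler--Lagrange equation
says that
\[
(u_\eps,v_\eps)(x)=\sqrt{m_\eps}\,w_\eps(x/\eps)
\]
solves \eqref{Se}. Also, $\eps^{-3}J_\eps(u_\eps,v_\eps)=m_\eps^2/4\to\Sigma_0$.

\smallskip\noindent
\emph{Decay.} The pairs $(\vfi_n,\psi_n)=\sqrt{m_{\eps_n}}\,w_{\eps_n}(\cdot+y_n)$ are
bounded in $L^6$ and converge in $L^4$, hence in $L^5$, to the ground state
$(\vfi,\psi)=\sqrt{s_0}\,w$ for $\lambda(p)$. Let $\rho_n=\vfi_n+\psi_n$, $\rho=\vfi+\psi$,
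$\mu^2=\alpha/2$ and $K=\max\{1,b\}$. Adding the two equations, we get
\[
-\Delta\rho_n+\mu^2\rho_n\leq g_n:=(K\rho_n^3-\mu^2\rho_n)_+\in L^2.
\]
With $G(x)=e^{-\mu|x|}/(4\pi|x|)$, the weak maximum principle in $H^1$ yields
\[
\rho_n\leq G*g_n\leq K\,G*\rho_n^3.
\]
Since $G\in L^{5/2}$ and $\rho_n^3\to\rho^3$ in $L^{5/3}$, the right side converges
uniformly to a bounded function which vanishes at infinity. So, for large $n$,
the $g_n$ are uniformly bounded and vanish outside a fixed ball. The first
inequality then gives
\begin{equation}\label{exp}
\rho_n(x)\leq Me^{-\mu|x|},\qquad\text{with $M$ independent of $n$}.
\end{equation}

\noindent
\emph{The maximum point.} By \eqref{exp} and the interior $L^q$ and Schauder
estimates, $(\vfi_n,\psi_n)\to(\vfi,\psi)$ in $C^2_{\rm loc}$. Let $x_0$ be the maximum
point of $\rho$ given by Lemma \ref{sym}. By \eqref{exp}, $\rho_n\to\rho$ uniformly, so
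all global maximum points of $\rho_n$ tend to $x_0$. For large $n$, $\rho_n$ is
strictly concave in a fixed ball around $x_0$. Hence it has exactly one global
maximum point $\xi_n$, and $x_{\eps_n}=\eps_n(y_n+\xi_n)\to p$.

Recentering at $\xi_n$, we obtain (ii) from Lemmas \ref{sym} and \ref{thr}. We have
also shown that every sequence $\eps_n\to0$ has a subsequence along which
$x_{\eps_n}$ is unique and lies in $\Lambda$, $\Sigma(x_{\eps_n})\to\Sigma_0$, and
\[
\sup_xe^{\mu|x|}(u_{\eps_n}+v_{\eps_n})(x_{\eps_n}+\eps_nx)
\]
stays bounded. This proves (i) for all small $\eps$, with $\mu_2=\mu$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofVW}

We prove the theorem together with the energy statement which follows it. Let
$\lambda_0=(V_0,W_0)$, and recall that $V_0\leq W_0$ and $b_0\leq b_1$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Case 1: \eqref{C} holds and $b>b_0$.} Componentwise, $\lambda(\xi)\geq\lambda_0$ in
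$\overline B$, with equality at $q$, and $\lambda(\xi)\geq t\lambda_0$ on $\partial B$ for some
$t>1$. By \eqref{scal}, Theorem \ref{general} applies with $\Lambda=B$ and
$\Sigma_0=S(\lambda_0)^2/4$. Let $p$ and $w=(\vfi,\psi)$ be any of the limits in its
part (ii). Then
\[
S(\lambda_0)N(w)^{1/2}\leq E_{\lambda_0}(w)\leq E_{\lambda(p)}(w)=S(\lambda_0)N(w)^{1/2}.
\]
Hence $w$ is a ground state for $\lambda_0$. Moreover $V(p)=V_0$ if $\vfi\neq0$, and
$W(p)=W_0$ if $\psi\neq0$.

We claim that $\vfi\neq0$. If $V_0<W_0$, the quotient of a pair $(0,\psi)$ is at
least $S_1W_0^{1/4}>S(\lambda_0)$. If $V_0=W_0$, then $b>b_0=b_1=1$ and Lemma
\ref{thr}(b) applies. Thus $\vfi(0)>0$ and $V(p)=V_0$. For $b>b_1$, Lemma
\ref{thr}(b) gives in addition $\psi(0)>0$ and $W(p)=W_0$. Since this holds for all
subsequential limits, (i) and (ii) follow.

\smallskip\noindent
\emph{Case 2: \eqref{C} fails or $b\leq b_0$.} Consider the auxiliary system in
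which $W$ is replaced by $V$ and $b$ by $1$. By Lemma \ref{thr}(a), its ground
energy function is $S_1^2V^{1/2}/4$, which satisfies \eqref{wellS} in $B$. For this
system $P(w)=|w|^4$, and $|\nabla|w||\leq|\nabla w|$. So if $w$ is a minimizer for
$m_\eps$, then so is $(|w|,0)$. With this choice of minimizer, the proof of Theorem
\ref{general} produces solutions $(u_\eps,0)$, and such pairs solve \eqref{Se} for
every $W$ and $b$. They satisfy (i), and $\liminf u_\eps(x_\eps)>0$. This also gives
(ii), whose last clause does not arise in this case.

Their rescaled energy tends to $S_1^2V_0^{1/2}/4$. If $b\leq b_0$, this number is
$\min_{\overline B}\Sigma$, because
$S_1V_0^{1/4}=S(\lambda_0)\leq S(\lambda(\xi))\leq S_1V(\xi)^{1/4}$ for $\xi\in\overline B$.
\end{proof}

Finally, we show that \eqref{C} cannot be omitted. Let $a=(1,0,0)$ and
\[
V(x)=2-e^{-|x-a|^2},\qquad W(x)=2-e^{-|x+a|^2}.
\]
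Then \eqref{pos} and \eqref{wells} hold in $B(0,2)$, with $V_0=W_0=1$ and $b_1=1$.
Condition \eqref{wellS} holds in large balls, since $\Sigma<S(2,2)^2/4$ everywhere
and $\Sigma$ tends to this value at infinity. The obstruction below is the usual
translation identity, which also underlies the necessary conditions of
\cite{mps}.

\begin{proposition}\label{counter}
For these potentials and any $b>0$, there are no nonnegative solutions
$(u_\eps,v_\eps)\in\HH$ of \eqref{Se} and points $x_\eps$, with $\eps\to0$, such that
\eqref{decay} holds, $u_\eps(x_\eps),v_\eps(x_\eps)\geq\sigma>0$, and either
$V(x_\eps)\to V_0$ or $W(x_\eps)\to W_0$.
\end{proposition}

\begin{proof}
Suppose that they exist. By symmetry we may assume that $V(x_\eps)\to1$, that is,
$x_\eps\to a$. The pairs $(\vfi_\eps,\psi_\eps)=(u_\eps,v_\eps)(x_\eps+\eps\,\cdot)$ belong
to $H^2\times H^2$. Multiplying their equations by $\partial_1\vfi_\eps$ and
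$\partial_1\psi_\eps$, adding and integrating, we get
\[
\int\big(\partial_1V(x_\eps+\eps x)\,\vfi_\eps^2+\partial_1W(x_\eps+\eps x)\,\psi_\eps^2\big)\,dx=0.
\]
Since $\partial_1V(a)=0$ and $\partial_1W(a)=4e^{-4}$, \eqref{decay} and dominated
convergence give $\|\psi_\eps\|_2\to0$. On the other hand, $\psi_\eps$ and
$\Delta\psi_\eps$ are uniformly bounded, hence so is $\nabla\psi_\eps$. This contradicts
$\psi_\eps(0)\geq\sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ac} A.~Ambrosetti, E.~Colorado, Standing waves of some coupled nonlinear
Schr\"odinger equations, \emph{J. London Math. Soc.} \textbf{75} (2007), 67--82.

\bibitem{bww} T.~Bartsch, T.~Weth, M.~Willem, Partial symmetry of least energy
nodal solutions to some variational problems, \emph{J. Anal. Math.} \textbf{96}
(2005), 1--18.

\bibitem{bvv} R.~D.~Benguria, C.~Vallejos, H.~Van Den Bosch, Existence and
non-existence of minimizers for Poincar\'e--Sobolev inequalities,
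arXiv:1810.05698.

\bibitem{bl} H.~Brezis, E.~Lieb, A relation between pointwise convergence of
functions and convergence of functionals, \emph{Proc. Amer. Math. Soc.}
\textbf{88} (1983), 486--490.

\bibitem{bs} J.~Busca, B.~Sirakov, Symmetry results for semilinear elliptic
systems in the whole space, \emph{J. Differential Equations} \textbf{163} (2000),
41--56.

\bibitem{bj} J.~Byeon, L.~Jeanjean, Standing waves for nonlinear Schr\"odinger
equations with a general nonlinearity, \emph{Arch. Ration. Mech. Anal.}
\textbf{185} (2007), 185--200.

\bibitem{cz} Z.~Chen, W.~Zou, Standing waves for coupled nonlinear Schr\"odinger
equations with decaying potentials, \emph{J. Math. Phys.} \textbf{54} (2013),
111505.

\bibitem{dpf} M.~del Pino, P.~Felmer, Local mountain passes for semilinear
elliptic problems in unbounded domains, \emph{Calc. Var. Partial Differential
Equations} \textbf{4} (1996), 121--137.

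\bibitem{dn} C.~Dietze, P.~T.~Nam, Minimizing sequences of Sobolev inequalities
revisited, arXiv:2412.08616.

\bibitem{fw} A.~Floer, A.~Weinstein, Nonspreading wave packets for the cubic
Schr\"odinger equation with a bounded potential, \emph{J. Funct. Anal.}
\textbf{69} (1986), 397--408.

\bibitem{gt} D.~Gilbarg, N.~S.~Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{gloss} E.~Gloss, Standing waves for a system of nonlinear Schr\"odinger
equations in $\R^N$, \emph{Differential Integral Equations} \textbf{24} (2011),
281--306.

\bibitem{it} N.~Ikoma, K.~Tanaka, A local mountain pass type result for a system
of nonlinear Schr\"odinger equations, \emph{Calc. Var. Partial Differential
Equations} \textbf{40} (2011), 449--480.

\bibitem{lw} T.-C.~Lin, J.~Wei, Spikes in two-component systems of nonlinear
Schr\"odinger equations with trapping potentials, \emph{J. Differential
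Equations} \textbf{229} (2006), 538--569.

\bibitem{lions} P.-L.~Lions, The concentration-compactness principle in the
calculus of variations. The locally compact case, part 2, \emph{Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire} \textbf{1} (1984), 223--283.

\bibitem{mmp} L.~A.~Maia, E.~Montefusco, B.~Pellacci, Positive solutions for a
weakly coupled nonlinear Schr\"odinger system, \emph{J. Differential Equations}
\textbf{229} (2006), 743--767.

\bibitem{mps} E.~Montefusco, B.~Pellacci, M.~Squassina, Semiclassical states for
weakly coupled nonlinear Schr\"odinger systems, \emph{J. Eur. Math. Soc.}
\textbf{10} (2008), 47--71. Statement numbers refer to arXiv:0809.4211.

\bibitem{mvs} V.~Moroz, J.~Van Schaftingen, Groundstates of nonlinear Choquard
equations: existence, qualitative properties and decay asymptotics,
\emph{J. Funct. Anal.} \textbf{265} (2013), 153--184.

\bibitem{rab} P.~H.~Rabinowitz, On a class of nonlinear Schr\"odinger equations,
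\emph{Z. Angew. Math. Phys.} \textbf{43} (1992), 270--291.

\bibitem{sir} B.~Sirakov, Least energy solitary waves for a system of nonlinear
Schr\"odinger equations in $\R^n$, \emph{Comm. Math. Phys.} \textbf{271} (2007),
199--221.

\bibitem{wang} Z.-Q.~Wang, Existence and symmetry of multi-bump solutions for
nonlinear Schr\"odinger equations, \emph{J. Differential Equations} \textbf{159}
(1999), 102--137.

\end{thebibliography}

\end{document}
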